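\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}

\title[On $\alpha$-invariants of surfaces and of pencils]{On $\alpha$-invariants of singular surfaces and of anticanonical pencils}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\alpha$-invariant of every polarized Kawamata log terminal surface is rational or a quadratic irrational. For del Pezzo surfaces with quotient singularities, we show that Tian's stabilization conjecture can fail only at a non-Gorenstein point, and that in Picard rank one it holds whenever $\alpha\leqslant 2$. We also prove the conjecture of Cheltsov and Kosta on K\"ahler--Einstein metrics and pluri-anticanonical pencils in every dimension.
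\end{abstract}

\maketitle

Throughout, varieties are complex, normal and projective.

\section{Introduction}
\label{section:intro}

Let $X$ be a Fano variety with Kawamata log terminal singularities. For an effective divisor or a linear system $D$ on $X$, denote its log canonical threshold by $\mathrm{c}(X,D)$. For $n\in\N$, put
$$
\lct_n(X)=\inf\Big\{\mathrm{c}\Big(X,\frac1nB\Big)\ \Big|\ B\in|-nK_X|\Big\},
$$
and put $\lct(X)=\inf_n\lct_n(X)$. The number $\lct(X)$ is the algebraic form of Tian's $\alpha$-invariant.

\begin{theorem}[{\cite{Ti87}, \cite{DK01}}]
\label{theorem:Tian}
If $X$ has quotient singularities and
$$
\lct(X)>\frac{\dim(X)}{\dim(X)+1},
$$
then $X$ is K\"ahler--Einstein.
\end{theorem}

Cheltsov and Kosta \cite{CK} computed $\lct(X)$ for del Pezzo surfaces of degree one with canonical singularities, and found K\"ahler--Einstein metrics on many of them. All K\"ahler--Einstein del Pezzo surfaces with canonical singularities were later found in \cite{OSS}. We consider two general conjectures recorded in \cite{CK}. The first one goes back to \cite[Question~1]{Ti90}.

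\begin{conjecture}
\label{conjecture:stabilization}
One has $\lct(X)=\lct_n(X)$ for some $n\in\N$.
\end{conjecture}

\begin{theorem}[{\cite[Theorem~1.7]{Bi21}}]
\label{theorem:Birkar}
Conjecture~\ref{conjecture:stabilization} holds if $\lct(X)\leqslant 1$.
\end{theorem}

The proof of Theorem~\ref{theorem:Birkar} uses complements, and it does not apply when $\lct(X)>1$. This case already occurs for surfaces with quotient singularities (see \cite{CPS10}).

The second conjecture involves pencils. Put
$$
\lct_{n,2}(X)=\inf\Big\{\mathrm{c}\Big(X,\frac1n\mathcal{B}\Big)\ \Big|\ \mathcal{B}\subseteq|-nK_X|\ \text{is a pencil}\Big\}.
$$

\begin{conjecture}[{\cite{CK}}]
\label{conjecture:pencils}
If $X$ has quotient singularities and $\lct_{n,2}(X)>\dim(X)/(\dim(X)+1)$ for all $n\in\N$, then $X$ is K\"ahler--Einstein.
\end{conjecture}

For surfaces, Conjecture~\ref{conjecture:pencils} follows from the work of Chen and Wang on the K\"ahler--Ricci flow (see \cite{CK}). For smooth varieties, it follows from \cite{Fu19b}.

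Our first result is not restricted to del Pezzo surfaces. Let $S$ be a surface, let $\Delta$ be an effective $\Q$-divisor such that $(S,\Delta)$ is Kawamata log terminal, and let $L$ be an ample $\Q$-divisor on $S$. Put
$$
\lct(S,\Delta;L)=\inf\Big\{\mathrm{c}(S,\Delta;D)\ \Big|\ D\ \text{is an effective $\Q$-divisor and}\ D\sim_\Q L\Big\},
$$
where $\mathrm{c}(S,\Delta;D)$ is the log canonical threshold of $D$ with respect to $(S,\Delta)$.

\begin{theorem}
\label{theorem:quadratic}
The number $\lct(S,\Delta;L)$ is algebraic of degree at most $2$ over $\Q$.
\end{theorem}

Degree $2$ does occur (see Example~\ref{example:irrational}). If the infimum is computed by a divisorial valuation, then Theorem~\ref{theorem:quadratic} follows from \cite{KLM}. The new case is that of a valuation with irrational weights, since nothing is known in advance about the arithmetic of these weights. In Picard rank one, we can name the only possible irrational value.

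\begin{theorem}
\label{theorem:rank-one}
Suppose that $S$ has Picard rank $1$. Let $r$ be the largest order of a local fundamental group of $S$, so that $r=1$ if $S$ is smooth. Then
$$
\lct(S,0;L)\leqslant\frac{2}{\sqrt{rL^2}}.
$$
If this inequality is strict, then $\lct(S,0;L)=\mathrm{c}(S,D)$ for an effective $\Q$-divisor $D\equiv L$.
\end{theorem}

For the anticanonical polarization, we obtain the following result.

\begin{theorem}
\label{theorem:del-Pezzo}
Let $X$ be a del Pezzo surface with quotient singularities, and put $\alpha=\lct(X)$. Suppose that Conjecture~\ref{conjecture:stabilization} fails for $X$. Then $\alpha>1$, and
\begin{itemize}
\item every quasi-monomial valuation computing $\alpha$ is centered at a point where $\lfloor\alpha\rfloor K_X$ is not Cartier,
\item every prime divisor over $X$ computing $\alpha$ has log discrepancy greater than $\alpha/(\alpha-1)$,
\item if $X$ has Picard rank $1$, then every local fundamental group of the largest order $r$ is cyclic, the number $r$ is odd, and
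$$
\alpha=\frac{2}{\sqrt{rK_X^2}}>2.
$$
\end{itemize}
\end{theorem}

\begin{corollary}
\label{corollary:rank-one}
Let $X$ be a del Pezzo surface of Picard rank $1$ with quotient singularities, and let $r$ be as above. Then Conjecture~\ref{conjecture:stabilization} holds for $X$ in each of the following cases:
\begin{itemize}
\item $\lct(X)\leqslant 2$, which is true if $|-2K_X|\neq\varnothing$,
\item $rK_X^2\geqslant 1$,
\item $r$ is even.
\end{itemize}
\end{corollary}

\begin{remark}
We do not settle Conjecture~\ref{conjecture:stabilization} for all del Pezzo surfaces. In Picard rank one, the remaining case requires $-K_X$ to have maximal Seshadri constant at a singular point. This is a condition of Nagata type (cf. \cite{DHKRS}, \cite{LU}, \cite{Ro26}), and we do not know whether it can hold at a point that computes $\lct(X)$.
\end{remark}

Finally, we prove Conjecture~\ref{conjecture:pencils} in a stronger form.

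\begin{theorem}
\label{theorem:pencils}
Let $X$ be a Fano variety of dimension $d\geqslant 2$ with Kawamata log terminal singularities such that $\lct(X)\geqslant d/(d+1)$. If $X$ is not K-stable, then there are $n\in\N$ and a linear system $\mathcal{M}\subseteq|-nK_X|$ such that
$$
\mathrm{c}\Big(X,\frac1n\mathcal{M}\Big)=\frac{d}{d+1}
$$
and the image of the map given by $\mathcal{M}$ has dimension at least $d-1$.
\end{theorem}

\begin{corollary}
\label{corollary:pencils}
Conjecture~\ref{conjecture:pencils} is true.
\end{corollary}

The proof of Theorem~\ref{theorem:pencils} is a short addition to Fujita's analysis of the equality case in Theorem~\ref{theorem:Tian} (see \cite{Fu19b}). Liu and Zhuang \cite{LZ22} studied this case for singular varieties, and showed that the inequality $\lct(X)\geqslant d/(d+1)$ alone does not imply K-polystability.

Theorems~\ref{theorem:quadratic}, \ref{theorem:rank-one} and \ref{theorem:del-Pezzo} rest on one formula. Let $v$ be a quasi-monomial valuation centered at a closed point of $S$, and put
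$$
T(v)=\sup\big\{v(D)\ \big|\ D\ \text{is an effective $\Q$-divisor and}\ D\sim_\Q L\big\}.
$$
Let $q(v)$ be the inverse of the volume of $v$ (see Section~\ref{section:formula}). Call an effective $\R$-divisor $N$ on $S$ \emph{admissible} if $(L-N)^2\geqslant 0$ and $(L-N)\cdot L\geqslant 0$.

\begin{theorem}
\label{theorem:formula}
One has
$$
T(v)=\max\Big\{v(N)+\sqrt{q(v)(L-N)^2}\ \Big|\ N\ \text{is admissible}\Big\}.
$$
\end{theorem}

The bound given by $N=0$ is well known (see \cite{BKMS}, \cite{DHKRS}). Theorem~\ref{theorem:formula} is a substitute for the Zariski decomposition that allows the weights of $v$ to vary.

The plan of the paper is as follows:
\begin{itemize}
\item Section~\ref{section:preliminaries} contains auxiliary facts,
\item Section~\ref{section:formula} proves Theorem~\ref{theorem:formula},
\item Section~\ref{section:polarized} proves Theorems~\ref{theorem:quadratic} and \ref{theorem:rank-one},
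\item Section~\ref{section:del-Pezzo} proves Theorem~\ref{theorem:del-Pezzo},
\item Section~\ref{section:pencils} proves Theorem~\ref{theorem:pencils} and Corollary~\ref{corollary:pencils}.
\end{itemize}

\section{Preliminaries}
\label{section:preliminaries}

Let $(S,\Delta)$ and $L$ be as in Section~\ref{section:intro}. Then $S$ has quotient singularities, and in particular it is $\Q$-factorial. Valuations are assumed to be non-trivial. For a quasi-monomial valuation $v$, denote by $A(v)$ its log discrepancy with respect to $(S,\Delta)$, and define $T(v)$ as above. For a prime divisor $E$ over $S$, put $A(E)=A(\ord_E)$ and $T(E)=T(\ord_E)$.

\begin{theorem}[{\cite{BJ20} and \cite{Xu20}, see also \cite{KL26}}]
\label{theorem:minimizer}
One has
$$
\lct(S,\Delta;L)=\min_v\frac{A(v)}{T(v)},
$$
where $v$ runs through the quasi-monomial valuations on $S$.
\end{theorem}

We say that $v$ \emph{computes} $\lct(S,\Delta;L)$ if it attains this minimum.

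\begin{remark}
\label{remark:pseff}
If $N$ is an effective $\R$-divisor and $L-N$ is pseudo-effective, then $T(v)\geqslant v(N)$. Indeed, the divisor $(1+\epsilon)L-N'$ is big for every rational $\epsilon>0$ and every $\Q$-divisor $N'$ with $0\leqslant N'\leqslant N$. By the Riemann--Roch theorem, this applies to every admissible $N$.
\end{remark}

\begin{lemma}[{\cite[Section~2]{KLM}}]
\label{lemma:KLM}
For every prime divisor $E$ over $S$, the number $T(E)$ is algebraic of degree at most $2$.
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to S$ be a resolution that contains $E$. By \cite{KLM}, the Zariski decomposition of $\pi^*L-tE$ is piecewise affine on $[0,T(E))$, with finitely many pieces and rational coefficients. On the last piece, the volume of $\pi^*L-tE$ is a non-zero polynomial in $\Q[t]$ of degree at most $2$, and it vanishes at $T(E)$.
\end{proof}

Let $E$ be a prime divisor over a closed point $O\in S$. Since $S$ has rational singularities, Artin's criterion gives a projective birational morphism
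$$
\sigma\colon S_E\to S
$$
whose only exceptional curve is $E$, and the surface $S_E$ has rational singularities. The volume of $\ord_E$ equals $-E^2$, computed on $S_E$.

\begin{theorem}[{\cite{Liu18}, \cite{LX20}}]
\label{theorem:quotient}
Suppose that $\Delta=0$, and that $(S\ni O)$ is analytically isomorphic to $\C^2/G$, where $G\subset\mathrm{GL}_2(\C)$ acts freely outside the origin. Then
$$
A(E)^2\big(-E^2\big)\geqslant\frac{4}{|G|}.
$$
Equality holds for the divisor $E_O$ induced by the blow up of the origin in $\C^2$.
\end{theorem}

Note that $A(E_O)=2/z$, where $z$ is the number of scalar matrices in $G$.

We will also need an elementary fact about quadrics.

\begin{lemma}
\label{lemma:Lagrange}
Let $\Pi\subseteq\R^k$ be an affine subspace, let $x$ be a linear function on $\R^k$, and let $\Psi$ be a polynomial of degree at most $2$, all defined over $\Q$. Let $p\in\Pi$ be a point with $\Psi(p)=0$. Suppose that
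$$
\Psi(p')\geqslant 0\ \Longrightarrow\ x(p')\leqslant x(p)
$$
for all $p'\in\Pi$ close to $p$. Then $x(p)$ is algebraic of degree at most $2$.
\end{lemma}

\begin{proof}
We may assume that $x(p)\notin\Q$. Then $x$ is non-constant on every affine subspace that contains $p$ and is defined over $\Q$. Let $\Pi_0$ be the space of vectors parallel to $\Pi$ on which $x$ vanishes.

The differential $d\Psi_p$ vanishes on $\Pi_0$. Otherwise, both $x$ and $d\Psi_p$ would be positive on some vector parallel to $\Pi$, contrary to our assumption. Thus, the affine subspace
$$
\Pi'=\big\{p'\in\Pi\ \big|\ d\Psi_{p'}\ \text{vanishes on}\ \Pi_0\big\}
$$
contains $p$. It is defined over $\Q$, so $x$ is non-constant on it. The function $\Psi$ is constant on the fibers of $x|_{\Pi'}$. Hence $\Psi|_{\Pi'}=\psi(x)$ for some $\psi\in\Q[x]$ of degree at most $2$, and $\psi(x(p))=0$. Finally, we have $\psi\neq 0$, because $x$ takes values greater than $x(p)$ at points of $\Pi'$ arbitrarily close to $p$.
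\end{proof}

\section{Decomposition formula}
\label{section:formula}

In this section we prove Theorem~\ref{theorem:formula}.

Let $v$ be a quasi-monomial valuation centered at a closed point $O\in S$. If $v=c\cdot\ord_E$ for a prime divisor $E$, put
$$
q(v)=-\frac{c^2}{E^2},
$$
where $E^2$ is computed on $S_E$.

Otherwise, there are a log resolution $\pi\colon Y\to S$ of the pair $(S,\Delta)$ and $\pi$-exceptional curves $G_1$ and $G_2$ such that $v$ is monomial at a point of $G_1\cap G_2$. For $w=(w_1,w_2)\in\R^2_{>0}$, denote by $v_w$ the monomial valuation at this point with $v_w(G_i)=w_i$. Then $v=v_w$ for some $w$ with $w_1/w_2\notin\Q$.

\begin{lemma}
\label{lemma:q}
There is a quadratic form $q$ with rational coefficients, positive on $\R^2_{>0}$, such that $q(v_w)=q(w)$ for every $w\in\Q^2_{>0}$.
\end{lemma}

\begin{proof}
Let $Z_w$ be the $\pi$-exceptional $\R$-divisor such that $Z_w\cdot G_i=-w_i$ for $i\in\{1,2\}$, and $Z_w\cdot G=0$ for every other $\pi$-exceptional curve $G$. It depends linearly on $w$. Put
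$$
q(w)=w_1w_2-Z_w^2.
$$
We may assume that $w_1$ and $w_2$ are coprime integers. Let $\eta\colon Y'\to Y$ be the weighted blow up with these weights, and let $E$ be its exceptional curve. The divisor
$$
Z'=\eta^*Z_w+w_1w_2E
$$
is orthogonal to the proper transforms of all $\pi$-exceptional curves, and $Z'\cdot E=-1$. So $Z'$ is the pull back of the divisor $q(v_w)E$ on $S_E$. Therefore $q(v_w)=-(Z')^2=q(w)$.
\end{proof}

We put $q(v_w)=q(w)$ for all $w\in\R^2_{>0}$.

Consider the space $V=N^1(S)_\R\oplus\R$ with the bilinear form
$$
(D,t)\cdot(D',t')=D\cdot D'-\frac{tt'}{q(v)}.
$$
For an irreducible curve $C\subset S$, put $\xi_C=(C,v(C))\in V$. Let $\mathcal{C}_v\subset V$ be the closed convex cone generated by $(0,-1)$ and all the vectors $\xi_C$. Put
$$
\mathcal{P}_v=\Big\{(M,t)\in V\ \Big|\ q(v)M^2\geqslant t^2\ \text{and}\ M\cdot L\geqslant 0\Big\}.
$$
This is a closed convex cone by the Hodge index theorem.

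\begin{lemma}
\label{lemma:T}
One has $T(v)=\max\{t\ |\ (L,t)\in\mathcal{C}_v\}$.
\end{lemma}

\begin{proof}
Clearly $(L,T(v))\in\mathcal{C}_v$. Conversely, suppose that $(L,t)\in\mathcal{C}_v$. Then $(L,t)$ is a limit of vectors $(D_k,t_k)$, where $D_k$ is an effective $\Q$-divisor and $v(D_k)\geqslant t_k$. For every rational $\epsilon>0$, the divisor $(1+\epsilon)L-D_k$ is ample for $k\gg 0$. Hence $(1+\epsilon)T(v)\geqslant t$.
\end{proof}

\begin{lemma}
\label{lemma:cones}
One has $\mathcal{P}_v\subseteq\mathcal{C}_v$, and $\xi_C\cdot\xi_{C'}\geqslant 0$ for distinct irreducible curves $C$ and $C'$.
\end{lemma}

\begin{proof}
Both assertions are unchanged by rescaling $v$. Suppose first that $v=\ord_E$. The map
$$
(D,t)\mapsto\sigma^*D-tE
$$
is an isometry from $V$ to $N^1(S_E)_\R$. It sends $\xi_C$ to the proper transform of $C$, and it sends $\mathcal{C}_v$ onto the pseudo-effective cone. So the second assertion is clear, and the first follows from the Riemann--Roch theorem.

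Now suppose that $v=v_w$. Let $w'\in\Q^2_{>0}$ tend to $w$ in such a way that $w'_1\leqslant w_1$ and $w'_2\leqslant w_2$. Then $q(w')$ tends to $q(w)$, and $v_{w'}(C)$ tends to $v(C)$ from below for every curve $C$. In particular, we have $\mathcal{C}_{v_{w'}}\subseteq\mathcal{C}_v$. Both assertions follow by passing to the limit.
\end{proof}

\begin{lemma}
\label{lemma:finite-sum}
Every vector in $\mathcal{C}_v$ is the sum of a vector in $\mathcal{P}_v$ and a finite non-negative linear combination of $(0,-1)$ and the vectors $\xi_C$.
\end{lemma}

\begin{proof}
Let $H\subset V$ be the hyperplane given by $D\cdot L=1$. The set $\mathcal{P}_v\cap H$ is compact. Put $\bar\xi_C=\xi_C/(L\cdot C)\in H$.

These vectors form a bounded set. Indeed, the classes $C/(L\cdot C)$ lie in a compact slice of the pseudo-effective cone of $S$. So there is $k\in\N$ such that $kL-C/(L\cdot C)$ is ample for every $C$, which gives $0\leqslant v(C)/(L\cdot C)\leqslant kT(v)$.

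Suppose that $C_1,C_2,\ldots$ are distinct curves and $\bar\xi_{C_i}$ converges to $\xi$. Then
$$
\xi\cdot\xi=\lim_{i\to\infty}\bar\xi_{C_i}\cdot\bar\xi_{C_{i+1}}\geqslant 0
$$
by Lemma~\ref{lemma:cones}, so that $\xi\in\mathcal{P}_v\cap H$. Thus, the union of $\mathcal{P}_v\cap H$ and all the vectors $\bar\xi_C$ is compact, and so is its convex hull. The cone over this hull is closed, and it does not contain $(0,1)$. Therefore, its sum with the ray spanned by $(0,-1)$ is closed. This sum contains the generators of $\mathcal{C}_v$, so it contains $\mathcal{C}_v$.
\end{proof}

If $N$ is admissible, then Lemmas~\ref{lemma:T} and \ref{lemma:cones} give
$$
T(v)\geqslant v(N)+\sqrt{q(v)(L-N)^2}.
$$
On the other hand, by Lemma~\ref{lemma:finite-sum} we can write
$$
\big(L,T(v)\big)=\big(N,v(N)\big)+(M,t)+(0,-s),
$$
where $N$ is an effective $\R$-divisor, $(M,t)\in\mathcal{P}_v$ and $s\geqslant 0$. Then $N$ is admissible and $T(v)\leqslant v(N)+\sqrt{q(v)M^2}$. This proves Theorem~\ref{theorem:formula}.

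\section{Polarized surfaces}
\label{section:polarized}

Put $\alpha=\lct(S,\Delta;L)$ and $\tau=1/\alpha$. Let $v$ be a quasi-monomial valuation that computes $\alpha$.

\begin{proof}[Proof of Theorem~\ref{theorem:quadratic}]
By Lemma~\ref{lemma:KLM}, we may assume that no prime divisor over $S$ computes $\alpha$. Then $v=v_w$ with $w_1/w_2\notin\Q$, in the notation of Section~\ref{section:formula}. By Theorem~\ref{theorem:formula}, there is an admissible divisor
$$
N=\sum_{i=1}^sn_iC_i
$$
such that $T(v)=v(N)+\sqrt{q(w)M^2}$, where $M=L-N$. Here $C_1,\ldots,C_s$ are irreducible curves, every $n_i$ is positive, and $s=0$ is allowed.

Suppose that $M^2=0$. Then $A(v)=\alpha v(N)$, so that $\mathrm{c}(S,\Delta;N)\leqslant\alpha$. Hence there is a prime divisor $E$ over $S$ with
$$
A(E)\leqslant\alpha\,\ord_E(N)\leqslant\alpha T(E),
$$
where we use Remark~\ref{remark:pseff}. Then $E$ computes $\alpha$, which we have excluded.

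So $M^2>0$. Rescaling $w$, we may assume that $q(w)=M^2$.

The function $w'\mapsto A(v_{w'})$ is a linear form with rational coefficients. Denote it by $a$. Since $w_1/w_2\notin\Q$, a local equation of a Cartier multiple of $\pi^*C_i$ has a unique monomial of smallest weight. Thus, there is a linear form $\ell_i$ with rational coefficients such that $v_{w'}(C_i)=\ell_i(w')$ for all $w'$ close to $w$.

For $n'\in\R^s$, put $M(n')=L-\sum n'_iC_i$. If $(n',w')$ is close to $(n,w)$, then $\sum n'_iC_i$ is admissible. So Theorems~\ref{theorem:minimizer} and \ref{theorem:formula} give
\begin{equation}
\label{equation:main}
\tau a(w')\geqslant T(v_{w'})\geqslant\sum_{i=1}^sn'_i\ell_i(w')+\sqrt{q(w')M(n')^2}.
\end{equation}
The two outer expressions are smooth near $(n,w)$, and they are equal at $(n,w)$. So their partial derivatives agree at this point.

Let $b$ be the symmetric bilinear form with $b(u,u)=q(u)$. Since $q(w)=M^2$, the equality of derivatives says that the point $p=(\tau,n,w)$ lies in the subspace $\Pi\subseteq\R^{s+3}$ given by
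\begin{equation}
\label{equation:linear}
\left\{\aligned
&\ell_i(w')=M(n')\cdot C_i\quad\text{for every}\ i\in\{1,\ldots,s\},\\
&\tau'a(u)=\sum_{i=1}^sn'_i\ell_i(u)+b(w',u)\quad\text{for every}\ u\in\R^2,
\endaligned\right.
\end{equation}
where $(\tau',n',w')$ are the coordinates on $\R^{s+3}$. These equations are linear, so $\Pi$ is an affine subspace defined over $\Q$. Put
$$
\Psi(\tau',n',w')=M(n')^2-q(w').
$$
Then $\Psi(p)=0$.

Let $(\tau',n',w')\in\Pi$ be a point close to $p$ at which $\Psi\geqslant 0$. Taking $u=w'$ in \eqref{equation:linear} and using \eqref{equation:main}, we get
$$
\tau'a(w')=\sum_{i=1}^sn'_i\ell_i(w')+q(w')\leqslant\sum_{i=1}^sn'_i\ell_i(w')+\sqrt{q(w')M(n')^2}\leqslant\tau a(w').
$$
Hence $\tau'\leqslant\tau$. By Lemma~\ref{lemma:Lagrange}, the number $\tau$ is algebraic of degree at most $2$.
\end{proof}

The next example uses the familiar round nef cone of an abelian surface.

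\begin{example}
\label{example:irrational}
Let $S$ be the product of an elliptic curve with itself. Let $F_1$ and $F_2$ be fibers of the two projections, let $F_3$ be the diagonal, and let $C\in|3F_1+3F_2|$ be a smooth curve. Put $L=F_1+2F_2+F_3$. Then $(L-tC)^2=10-30t+18t^2$, so that
$$
T(C)=\frac{5-\sqrt5}{6}.
$$
Put $\Delta=(1-\epsilon)C$ and $\lambda=\epsilon/T(C)$ for a small rational $\epsilon>0$. Then $\lct(S,\Delta;L)\leqslant\lambda$.

Let $D=cC+D'\sim_\Q L$ be effective, where $C\not\subset\mathrm{Supp}(D')$. Then $\Delta+\lambda D\leqslant C+\lambda D'$. Since $C$ is very ample, the number $D'\cdot C$ and all multiplicities of $D'$ are at most $L\cdot C=15$. If $\lambda\leqslant 1/15$, then $(S,C+\lambda D')$ is log canonical by inversion of adjunction. Thus $\lct(S,\Delta;L)=\lambda\notin\Q$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{theorem:rank-one}]
Now $\Delta=0$, and $S$ has Picard rank $1$. Let $O$ be a point whose local fundamental group has order $r$. By Theorems~\ref{theorem:formula} and \ref{theorem:quotient}, we have
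\begin{equation}
\label{equation:EO}
\alpha\leqslant\frac{A(E_O)}{T(E_O)}\leqslant\frac{A(E_O)}{\sqrt{q(\ord_{E_O})L^2}}=\frac{2}{\sqrt{rL^2}}.
\end{equation}

For an irreducible curve $C$, denote by $D_C$ its rational multiple such that $D_C\equiv L$. Then $\mathrm{c}(S,D_C)\geqslant\alpha$ and $v(D_C)\leqslant T(v)$ by Remark~\ref{remark:pseff}. If $v(D_C)=T(v)$ for some $C$, then $\mathrm{c}(S,D_C)=\alpha$, and we are done. This is the case when the center of $v$ is a curve.

So we may assume that $v$ is centered at a point, and that $v(D_C)<T(v)$ for every $C$. Write the divisor attaining the maximum in Theorem~\ref{theorem:formula} as $N=\sum\mu_iD_{C_i}$. Then $\sum\mu_i\leqslant 1$ and
$$
T(v)=\sum\mu_iv(D_{C_i})+\Big(1-\sum\mu_i\Big)\sqrt{q(v)L^2}.
$$
Since $\sqrt{q(v)L^2}\leqslant T(v)$, this forces $N=0$. Then
$$
\alpha^2L^2=\frac{A(v)^2}{q(v)}\geqslant\frac4r.
$$
Here the inequality is Theorem~\ref{theorem:quotient} if $v$ is divisorial, and it follows by continuity in the weights otherwise. Hence $\alpha=2/\sqrt{rL^2}$.
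\end{proof}

\section{Del Pezzo surfaces}
\label{section:del-Pezzo}

In this section we prove Theorem~\ref{theorem:del-Pezzo}. Let $X$ be a del Pezzo surface with quotient singularities. We use the previous notation with $S=X$, $\Delta=0$ and $L=-K_X$.

Suppose that $\alpha\neq\lct_n(X)$ for every $n\in\N$. Then $\alpha>1$ by Theorem~\ref{theorem:Birkar}.

\begin{lemma}
\label{lemma:real}
If $D\equiv-K_X$ is an effective $\R$-divisor, then $\mathrm{c}(X,D)>\alpha$.
\end{lemma}

\begin{proof}
Otherwise, there is a prime divisor $E$ over $X$ with $A(E)\leqslant\alpha\,\ord_E(D)$. The effective $\R$-divisors that are supported in $\mathrm{Supp}(D)$ and are numerically equivalent to $-K_X$ form a rational polytope. The linear function $\ord_E$ attains its maximum on this polytope at a vertex $D'$. Then $\mathrm{c}(X,D')\leqslant\alpha$. Since $X$ is rational, we have $nD'\in|-nK_X|$ for some $n\in\N$. Hence $\lct_n(X)=\alpha$, a contradiction.
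\end{proof}

Let $\theta$ be the supremum of the numbers $T(C)$ over all irreducible curves $C\subset X$.

\begin{lemma}
\label{lemma:curves}
One has $\theta<1/\alpha$.
\end{lemma}

\begin{proof}
The number $T(C)$ is the largest $t$ such that $L-tC$ is pseudo-effective. So it depends only on the numerical class of $C$, and $T(C)\leqslant L^2/(L\cdot C)$. Curves of bounded degree have finitely many numerical classes. Hence $\theta=T(C)$ for some $C$.

By the cone theorem, the pseudo-effective cone of $X$ is generated by finitely many curves. Thus, there is an effective $\R$-divisor $D\equiv L$ with $D\geqslant\theta C$. Then $\alpha<\mathrm{c}(X,D)\leqslant 1/\theta$ by Lemma~\ref{lemma:real}.
\end{proof}

Let $v$ be a quasi-monomial valuation that computes $\alpha$. By Lemma~\ref{lemma:curves}, its center is a point $O\in X$. Put $m=\lfloor\alpha\rfloor\geqslant 1$.

\begin{lemma}
\label{lemma:Cartier}
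The divisor $mK_X$ is not Cartier at $O$.
\end{lemma}

\begin{proof}
Suppose that it is. Take $\lambda\in\Q$ such that
$$
\alpha<\lambda<\min\big(m+1,1/\theta\big).
$$
There is an effective $\Q$-divisor $D\sim_\Q-K_X$ with $\lambda v(D)>A(v)$. Then $(X,\lambda D)$ is not log canonical at $O$, and $\lfloor\lambda D\rfloor=0$.

Let $\pi\colon Y\to X$ be a log resolution of $(X,D)$ that is an isomorphism over the complement of a finite set. Put
$$
\mathcal{F}=\pi_*\mathcal{O}_Y\Big(K_Y+\big\lceil\pi^*\big(-(m+1)K_X-\lambda D\big)\big\rceil\Big).
$$
Since $\lambda<m+1$, the Kawamata--Viehweg vanishing theorem gives $H^1(X,\mathcal{F})=0$.

Since $\lfloor\lambda D\rfloor=0$, the sheaf $\mathcal{F}$ is a subsheaf of $\mathcal{O}_X(-mK_X)$, and the quotient $\mathcal{Q}$ has finite support. Near $O$, the sheaf $\mathcal{F}$ is the product of the invertible sheaf $\mathcal{O}_X(-mK_X)$ and the multiplier ideal of $(X,\lambda D)$. So $\mathcal{Q}\neq 0$. The map
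$$
H^0\big(X,\mathcal{O}_X(-mK_X)\big)\to H^0(X,\mathcal{Q})\neq 0
$$
is surjective, so $|-mK_X|\neq\varnothing$. Then $\lct_m(X)\leqslant m\leqslant\alpha$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:discrepancy}
If a prime divisor $E$ over $X$ computes $\alpha$, then $A(E)>\alpha/(\alpha-1)$.
\end{lemma}

\begin{proof}
Suppose not. Since $T(E)=A(E)/\alpha$, we get $T(E)\geqslant A(E)-1$. By Lemma~\ref{lemma:curves}, the divisor $E$ is exceptional. Let $\sigma\colon X_E\to X$ be its extraction, and let $\rho\colon Y\to X_E$ be the minimal resolution. Then
$$
-K_Y=\rho^*\Big(\sigma^*L-\big(A(E)-1\big)E\Big)+B,
$$
where $B$ is an effective $\rho$-exceptional $\Q$-divisor.

It is enough to show that $\sigma^*L-T(E)E$ is numerically equivalent to an effective $\R$-divisor. Indeed, the image $D$ of such a divisor on $X$ satisfies $\ord_E(D)\geqslant T(E)$, which contradicts Lemma~\ref{lemma:real}.

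If $T(E)>A(E)-1$, then $-K_Y$ is big. By \cite{TVV}, a smooth rational surface with big anticanonical divisor has finitely generated Cox ring. So every pseudo-effective class on $Y$ is effective, and we are done.

If $T(E)=A(E)-1$, then $-K_Y$ is pseudo-effective, and we argue as in \cite{Sa84}. Let $-K_Y=P+N$ be the Zariski decomposition, so that $-K_Y\cdot P=P^2\geqslant 0$. Take $k\in\N$ such that $kP$ is integral. Since $K_Y$ is not pseudo-effective, we have $h^2(Y,kP)=0$. Hence
$$
h^0(Y,kP)\geqslant 1+\frac{k^2+k}{2}P^2\geqslant 1.
$$
Thus $-K_Y$ is $\Q$-linearly equivalent to an effective divisor, and so is its image $\sigma^*L-T(E)E$.
\end{proof}

\begin{lemma}
\label{lemma:rank-one}
Suppose that $X$ has Picard rank $1$. Let $O\in X$ be a point whose local fundamental group $G\subset\mathrm{GL}_2(\C)$ has the largest order $r$. Then $\alpha=2/\sqrt{rK_X^2}>2$, and $G$ is cyclic of odd order.
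\end{lemma}

\begin{proof}
Theorem~\ref{theorem:rank-one} and Lemma~\ref{lemma:real} give $\alpha=2/\sqrt{rK_X^2}$. Then $E_O$ computes $\alpha$ by \eqref{equation:EO}. Let $z$ be the number of scalar matrices in $G$. By Lemma~\ref{lemma:discrepancy}, we have
$$
\frac2z=A(E_O)>\frac{\alpha}{\alpha-1}>1.
$$
So $z=1$ and $\alpha>2$. The only involution that acts freely outside the origin is scalar, so $r$ is odd. Then $G$ embeds in $\mathrm{PGL}_2(\C)$ as a subgroup of odd order, and therefore it is cyclic.
\end{proof}

Lemmas~\ref{lemma:Cartier}, \ref{lemma:discrepancy} and \ref{lemma:rank-one} together give Theorem~\ref{theorem:del-Pezzo}.

\section{Pencils}
\label{section:pencils}

Let $X$ be a Fano variety of dimension $d\geqslant 2$ with Kawamata log terminal singularities. Suppose that $\lct(X)\geqslant d/(d+1)$ and that $X$ is not K-stable.

For a prime divisor $E$ over $X$, define $A(E)$ and $T(E)$ as before with $L=-K_X$. We omit pull backs from the notation. By the valuative criterion (see \cite{Fu19a}, \cite{Li17}), there is a prime divisor $E$ over $X$ such that
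$$
A(E)\leqslant\mathrm{S}(E)=\frac{1}{L^d}\int_0^{T(E)}\vol(L-tE)\,dt,
$$
and the algebra $\bigoplus_{m,j\geqslant 0}H^0(mnL-jE)$ is finitely generated for sufficiently divisible $n\in\N$. Put $T=T(E)$.

\begin{lemma}[{cf. \cite{Fu19b}}]
\label{lemma:Fujita}
One has $A(E)=dT/(d+1)$, and
$$
\vol(L-tE)=L^d\Big(1-\frac{t^d}{T^d}\Big)
$$
for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
By \cite{LM09}, we have $\vol(L-tE)=\int_t^Tf(s)\,ds$, where $f(s)$ is a constant multiple of the volume of a slice of an Okounkov body. The function $f^{1/(d-1)}$ is concave by the Brunn--Minkowski inequality. So the function $g(t)=f(t)/t^{d-1}$ is continuous and non-increasing on $(0,T)$. Put $t_0=dT/(d+1)$. Then
$$
L^d\big(\mathrm{S}(E)-t_0\big)=\int_0^T(t-t_0)g(t)t^{d-1}\,dt\leqslant g(t_0)\int_0^T(t-t_0)t^{d-1}\,dt=0,
$$
and equality holds only if $g$ is constant. On the other hand, we have
$$
t_0\leqslant\lct(X)T\leqslant A(E)\leqslant\mathrm{S}(E).
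$$
So $A(E)=t_0$ and $g$ is constant.
\end{proof}

Consider the finitely generated bigraded algebra
$$
R=\bigoplus_{m,j\geqslant 0}R_{m,j},\qquad R_{m,j}=H^0(mnL-jE)\big/H^0\big(mnL-(j+1)E\big).
$$
We call $m$ the degree and $j$ the weight. Replacing $n$ by a multiple, we may assume that $R$ is generated in degree $1$. Then $e=nT$ is the largest weight in degree $1$, and $R_{1,e}=H^0(nL-eE)$.

Let $x_1,\ldots,x_a$ be a basis of $R_{1,e}$. Complete it to a basis of the degree $1$ part of $R$ by bihomogeneous elements $y_1,\ldots,y_b$ of weight at most $e-1$. Let $\mathcal{M}\subseteq|-nK_X|$ be the linear system given by $H^0(nL-eE)$, and let $k$ be the dimension of its image. Since $R_{m,me}=H^0(mnL-meE)$ for all $m$, the subalgebra of $R$ generated by $x_1,\ldots,x_a$ has transcendence degree $k+1$.

\begin{lemma}
\label{lemma:dimension}
One has $k\geqslant d-1$.
\end{lemma}

\begin{proof}
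Fix a monomial order. The standard monomials in $x_1,\ldots,x_a,y_1,\ldots,y_b$ form a basis of $R$. This basis is a finite union of sets of the form
$$
u\cdot\big\{\text{monomials in the variables from}\ \Sigma\big\},
$$
where $u$ is a monomial and $\Sigma$ is a set of variables. The elements of each $\Sigma$ are algebraically independent in $R$. Thus, if $\Sigma$ contains $p$ of the variables $x_i$ and $s$ of the variables $y_i$, then $p\leqslant k+1$ and $p+s\leqslant d+1$.

Take $\epsilon\in(0,1/2)$. A monomial of degree $m$ and weight at least $m(e-\epsilon)$ has degree at most $\epsilon m$ in $y_1,\ldots,y_b$. Let $m\gg 0$. A set with $p=0$ contains no such monomials. A set with $p\geqslant 1$ contains at most
$$
(m+1)^{p-1}(\epsilon m+1)^s\leqslant(m+1)^k(\epsilon m+1)^{d-k}
$$
of them. Therefore
$$
\vol\big(nL-(e-\epsilon)E\big)\leqslant c\,\epsilon^{d-k}
$$
for a constant $c$ that does not depend on $\epsilon$. By Lemma~\ref{lemma:Fujita}, the left hand side vanishes to order exactly $1$ at $\epsilon=0$. Hence $d-k\leqslant 1$.
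\end{proof}

Since $\ord_E(\mathcal{M})=nT$, we have
$$
\frac{d}{d+1}\leqslant\lct(X)\leqslant\mathrm{c}\Big(X,\frac1n\mathcal{M}\Big)\leqslant\frac{A(E)}{T}=\frac{d}{d+1}.
$$
Together with Lemma~\ref{lemma:dimension}, this proves Theorem~\ref{theorem:pencils}.

\begin{proof}[Proof of Corollary~\ref{corollary:pencils}]
Let $X$ satisfy the hypotheses of Conjecture~\ref{conjecture:pencils}. We may assume that $d=\dim(X)\geqslant 2$. Fix a pencil $\mathcal{B}\subseteq|-n_0K_X|$. For every $B\in|-nK_X|$ and every $l\in\N$, the pencil $lB+\mathcal{B}$ gives
$$
\frac{d}{d+1}<\lct_{ln+n_0,2}(X)\leqslant\frac{ln+n_0}{ln}\,\mathrm{c}\Big(X,\frac1nB\Big).
$$
Letting $l\to\infty$, we get $\lct(X)\geqslant d/(d+1)$.

If $X$ is not K-stable, then the linear system $\mathcal{M}$ from Theorem~\ref{theorem:pencils} contains a pencil. This gives $\lct_{n,2}(X)\leqslant d/(d+1)$ for some $n$, a contradiction. So $X$ is K-stable. Then it admits a weak K\"ahler--Einstein metric by \cite[Theorem~1.6]{LXZ}, and this metric is an orbifold metric by \cite{LT19}.
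\end{proof}

\end{document}
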